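# Weak solutions of a phase field system for phase separation with degenerate or complete damage

Claude

*Autonomous unpublished manuscript*

*Keywords:* Cahn–Larché system, complete damage, rate-dependent systems, nonstandard growth, Korn inequality, weak solutions.

**Abstract.** We prove global existence of weak solutions for a Cahn–Larché system coupled with irreversible, rate-dependent damage and a quadratic damage gradient energy. The fully damaged material stores either an energy of $p$-growth, with any $1<p<2$, or no energy at all. The elastic energies need only be strictly convex. If their leading parts do not depend on the concentration, the result holds in every dimension. The stiffness of the undamaged material may depend on the concentration in two dimensions and, for every $1<p<2$, in three dimensions. The solutions have a displacement field and involve no defect measures.

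## 1 Introduction

Solder alloys age through two coupled processes: the components demix, and the resulting stresses break material bonds. A common model combines a Cahn–Larché system for the concentration $c$ and the displacement $u$ with the gradient damage theory of Frémond and Nedjar [FN96]. The damage variable $z\in[0,1]$ can only decrease, and $z=0$ describes fully broken material.

For incomplete damage, where the elastic energy stays coercive in $H^1$, weak solutions were constructed in [HK11, HK13]. For complete damage, rate-independent evolutions were obtained in terms of energies and stresses in [BMR09, Mie11]. The closest rate-dependent results are those of Heinemann and Kraus [HK15a, HK15b]. They use a gradient energy $|\nabla z|^q$ with $q>n$, so that $z$ is continuous and $\{z>0\}$ is open. They also require linear elasticity with constant stiffness and a degradation function with derivative bounded away from zero. On the other hand, they remove detached fragments and allow a degenerate mobility, which is not done here. Reversible complete damage is treated in [BFS17] in terms of an internal stress, and local-in-time well-posedness in [AS20].

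Bonetti, Heinemann, Kraus and Segatti [BHKS15] proposed an intermediate model with gradient energy $|\nabla z|^2$ and elastic energy
$$W^{\rm el}(e,c,z)=\Phi(z)W_1(e,c)+(1-\Phi(z))W_2(e,c).\tag{1.1}$$
Here $W_1$ grows quadratically and $W_2$ has $p$-growth, $1<p<2$. Their Theorem 2.4 asserts the existence of weak solutions. Two points in it need attention (we refer to the arXiv text).

First, their hypothesis (A10) reads $(W_{2,e}(e_1,c)-W_{2,e}(e_2,c)):(e_1-e_2)\ge C|e_1-e_2|^p$. Summing it over $m$ equal pieces of the segment $[0,e]$ gives
$$(W_{2,e}(e,c)-W_{2,e}(0,c)):e\ge Cm^{2-p}|e|^p\qquad\text{for all } m.$$
Hence no function satisfies (A10).

Second, weakening (A10) does not repair the proof. The stress is only known to lie in $L^2$ and $u$ in $W^{1,p}$, yet Lemmas 3.6 and 3.7 there test the limit equation with the displacement. This presupposes that smooth fields are dense in the energy space. For energies with two growth exponents such density can fail, which is the Lavrentiev phenomenon [Zhi95].

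The aim of this work is an existence theorem for (1.1) that covers all $1<p<2$ and also complete damage, $W_2=0$. It needs neither uniform convexity, nor homogeneity of $W_{1,e}$, nor $\Phi'(0)=0$. The dependence of the stiffness on $c$ is subject to restrictions, which are stated with the theorem. To our knowledge, this is the first global existence result for irreversible, rate-dependent complete damage in quasi-static elasticity with gradient energy $|\nabla z|^2$ and a displacement field.

The proof avoids the density question. Strains are compact at each fixed time by a blow-up argument, and irreversibility gives compactness in time. If the stiffness depends on $c$, we must also exclude concentration of elastic energy. For this we use that the damage inequality makes $z$ subharmonic up to an $L^2$ error.

Section 2 contains the model, the assumptions, the weak formulation and the main result. Section 3 contains the proof.

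## 2 Modeling

### 2.1 Energies and evolutionary equations

The alloy occupies a domain $\Omega\subset\mathbb R^n$ and has $N$ components. The concentration takes values in $\Sigma=\{c\in\mathbb R^N:\sum c_i=1\}$, and $\mathbb P$ is the orthogonal projection onto $T\Sigma=\{c:\sum c_i=0\}$. The free energy is
$$\mathcal E(e,c,z)=\int_\Omega\Big(\tfrac12\mathbf\Gamma\nabla c:\nabla c+\tfrac12|\nabla z|^2+W^{\rm ch}(c)+W^{\rm el}(e,c,z)\Big)dx .$$
With $e=e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma=W^{\rm el}_{,e}(e,c,z)$, the evolution is
$$\begin{aligned}
&\partial_tc=\operatorname{div}(\mathbb M\nabla w),\qquad w=\mathbb P\big(-\operatorname{div}(\mathbf\Gamma\nabla c)+W^{\rm ch}_{,c}+W^{\rm el}_{,c}\big),\\
&-\operatorname{div}\sigma=f,\\
&0\in-\Delta z+W^{\rm el}_{,z}+\partial I_{[0,\infty)}(z)-\alpha+\beta\partial_tz+\partial I_{(-\infty,0]}(\partial_tz).
\end{aligned}\tag{$S_0$}$$
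We prescribe $c(0)=c^0$, $z(0)=z^0$ and $u=b$ on $D\subset\partial\Omega$. All other boundary conditions are the natural homogeneous ones.

### 2.2 Notation

We write $\Omega_T=(0,T)\times\Omega$ and $p'=p/(p-1)$. The space $W^{1,q}_D$ consists of the fields in $W^{1,q}(\Omega;\mathbb R^n)$ with zero trace on $D$, and $H^1_+$ of the nonnegative functions in $H^1(\Omega)$. The mean of $h$ over $B$ is $\langle h\rangle_B$, and $\chi_B$ is the characteristic function of $B$. A *rigid motion* is an affine map with skew gradient. The letters $C$ and $\gamma$ denote large and small positive constants.

### 2.3 Assumptions

(i) *Setting.* $\Omega$ is a bounded Lipschitz domain, $n\ge2$, $D$ is a Borel set with $\mathcal H^{n-1}(D)>0$, $\alpha\ge0$ and $\beta>0$. The tensor $\mathbf\Gamma$ is symmetric and positive definite. The matrix $\mathbb M=\mathbb M\mathbb P$ is symmetric, and positive definite on $T\Sigma$.

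(ii) *Energy densities.* All densities are of class $C^1$, and the bounds below hold for symmetric $e$ and $c,c'\in\Sigma$.

- **(A1)** $\Phi\in C^1([0,1])$ is nondecreasing, with $\Phi(0)=0$ and $\Phi(1)=1$.
- **(A2)** $W^{\rm ch}\ge-C$ and $|W^{\rm ch}_{,c}|\le C(1+|c|^{\ell-1})$, where $2\le\ell<\infty$ and $H^1(\Omega)\subset L^\ell(\Omega)$.
- **(A3)** $0\le W_2\le W_1$, the function $W_1(\cdot,c)$ is strictly convex, and
$$W_1\ge\gamma|e|^2-C(1+|c|^2),\qquad W_1+|W_{1,c}|\le C(1+|e|^2+|c|^2).$$

A density $W$ has property $(L_q)$ if for every $\eta>0$ there is $C_\eta$ such that
$$|W(e,c)-W(e,c')|+|W_{,c}(e,c)|\le\eta|e|^q+C_\eta(1+|c|^2+|c'|^2).$$
This says that its leading part is independent of $c$. The damaged material is of one of two types.

- **(P)** *Growth of order $p\in(1,2)$.* $W_2(\cdot,c)$ is strictly convex, $W_2$ has property $(L_p)$, and
$$\gamma|e|^p-C(1+|c|^2)\le W_2\le C(1+|e|^p+|c|^2).$$
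- **(C)** *Complete damage.* $W_2=0$ and $f=0$.

For example, let $e^*$ be affine, and let $\mathbb C$ be bounded and uniformly positive definite with bounded continuous derivative. Then
$$W_1=\tfrac12\mathbb C(c)(e-e^*(c)):(e-e^*(c)),\qquad W_2=\theta\big((1+|e-e^*(c)|^2)^{p/2}-1\big)$$
satisfy (A3) and (P) for small $\theta>0$. If $\mathbb C$ is constant, $W_1$ has property $(L_2)$.

### 2.4 Weak formulation

In case (C) the displacement has a meaning only on $\{\Phi(z)>0\}$, and this set need not be open. We therefore use the relation $e=e(u)$ in integrated form.

Let $\pi$ be the sum of Lebesgue measure on $\Omega$ and $\mathcal H^{n-1}$ on $D$. Pairs $(x,y)\in(\Omega\cup D)\times\Omega$ are measured by $\pi\otimes\mathcal L^n$. For almost every pair with $(x,y]\subset\Omega$, a function $z\in H^1(\Omega)$ is absolutely continuous on $[x,y]$. We call such a pair *intact* if $\Phi(z)>0$ on $[x,y]$.

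**Definition 2.1.** Let $\sqrt{\Phi(z)}\,e\in L^2(\Omega)$. A measurable $u:\Omega\cup D\to\mathbb R^n$ is a *displacement with strain $e$ and boundary value $b$* if $u=b$ on $D$ and, for almost every intact pair,
$$(u(y)-u(x))\cdot(y-x)=\int_0^1e(x+s(y-x))(y-x)\cdot(y-x)\,ds.\tag{2.1}$$

Differentiation along lines shows that $u$ determines $e$ on $\{\Phi(z)>0\}$. For the damage inclusion we follow [HK11, BHKS15] and use a variational inequality together with an energy inequality.

**Definition 2.2 (Weak solution).** A quadruple $(u,c,w,z)$ with measurable strain $e$ is a weak solution of $(S_0)$ if the following hold.

(i) *Spaces.* We have
$$c\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\quad w\in L^2(0,T;H^1),\quad z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),$$
with $c\in\Sigma$, $0\le z\le1$, $\partial_tz\le0$, $c(0)=c^0$, $z(0)=z^0$ and $\sqrt{\Phi(z)}\,e\in L^\infty(0,T;L^2)$. In case (P), $u-b\in L^\infty(0,T;W^{1,p}_D)$ and $e=e(u)$. In case (C), for a.e. $t$, $u(t)$ is a displacement with strain $e(t)$ and boundary value $b(t)$.

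(ii) *Diffusion.* For a.e. $t$ and all $\zeta\in H^1\cap L^\infty(\Omega;\mathbb R^N)$,
$$\langle\partial_tc,\zeta\rangle=-\int_\Omega\mathbb M\nabla w:\nabla\zeta,\qquad\int_\Omega w\cdot\zeta=\int_\Omega\mathbf\Gamma\nabla c:\nabla\mathbb P\zeta+(W^{\rm ch}_{,c}+W^{\rm el}_{,c})\cdot\mathbb P\zeta .$$

(iii) *Balance of forces.* For a.e. $t$ and all $\zeta\in W^{1,2}_D$, $\int_\Omega\sigma:e(\zeta)=\int_\Omega f\cdot\zeta$.

(iv) *Damage variational inequality.* For a.e. $t$ and all $\zeta\in H^1_+\cap L^\infty$,
$$\int_\Omega\nabla z\cdot\nabla\zeta+\big(\chi_{\{z>0\}}W^{\rm el}_{,z}-\alpha+\beta\partial_tz\big)\zeta\le0 .$$

(v) *Energy inequality.* For a.e. $t$,
$$\begin{aligned}
&\mathcal E(e(t),c(t),z(t))-\int_\Omega f(t)\cdot u(t)+\int_{\Omega_t}\big(\mathbb M\nabla w:\nabla w+\alpha|\partial_tz|+\beta|\partial_tz|^2\big)\\
&\qquad\le\mathcal E^0+\int_{\Omega_t}\big(\sigma:e(\partial_tb)-\partial_tf\cdot u-f\cdot\partial_tb\big).
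\end{aligned}$$
Here $\mathcal E^0$ is the infimum of $\mathcal E(e(u),c^0,z^0)-\int_\Omega f(0)\cdot u$, over $b(0)+W^{1,p}_D$ in case (P) and over $b(0)+W_D^{1,2}$ in case (C).

The factor $\chi_{\{z>0\}}$ accounts for the constraint $z\ge0$ and can be dropped if $\Phi'(0)=0$. The test space in (iii) is the one that matches $\sigma\in L^2$, as in [HK15a]. The term $f\cdot\partial_tb$ belongs to the power of the loading; it is omitted in [BHKS15].

### 2.5 Main result

**Theorem 2.3 (Existence theorem).** *Let (A1)–(A3) hold, together with (P) or (C). Assume one of the following.*

- **(H)** *$W_1$ has property $(L_2)$.*
- **(I)** *Either $n=2$, or $n=3$ and (P) holds. Moreover, $\Phi'>0$ on some interval $(0,s_0)$, $\Phi(s)/\Phi'(s)\to0$ as $s\to0$, and $\mathcal H^{n-1}(D\cap B_r(x))\ge\gamma r^{n-1}$ for all $x\in\overline D$ and $r\le1$.*

*Then $(S_0)$ has a weak solution for all data*
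$$b\in W^{1,1}(0,T;W^{1,\infty}),\quad f\in W^{1,1}(0,T;L^{p'}),\quad c^0\in H^1(\Omega;\Sigma),\quad z^0\in H^1(\Omega;[0,1]),$$
*where $f=0$ in case (C).*

The condition on $\Phi$ in (I) holds whenever $\Phi$ is convex and positive on some interval $(0,s_0)$, for instance for $\Phi(z)=z$ and $\Phi(z)=z^2$. The condition on $D$ holds for Lipschitz patches.

One would like to allow arbitrary dependence on $c$ in all cases. We neither prove nor disprove this. The theorem leaves open a $c$-dependent leading part of $W_2$, which the growth conditions of [BHKS15] would admit. It also leaves open a $c$-dependent leading part of $W_1$ when $n\ge4$, or when $n=3$ in case (C). Finally, we do not claim that $u(t)$ minimizes the energy among all fields of finite energy.

## 3 Existence of weak solutions of $(S_0)$

We treat both types of material together.

- In case (P), put $\varepsilon_k=0$, $\vartheta_k=1$ and $\varrho\equiv1$.
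- In case (C), put $p=3/2$, $\varepsilon_k=\vartheta_k=1/k$ and $\varrho=\Phi$.

Let $W^k=W^{\rm el}+\varepsilon_k|e|^p$. Convexity and the growth bounds give
$$|W^k_{,e}|^2\le C\big(1+|c|^2+\Phi(z)|e|^2+\vartheta_k|e|^p\big).\tag{3.1}$$
For $v\in W^{1,p}_D$, $u=v+b(t)$ and $e=e(u)$, define
$$\mathcal G_k(t,v,c,z)=\mathcal E(e,c,z)+\int_\Omega\big(\varepsilon_k|e|^p-f(t)\cdot u\big).$$
Since $W^{\rm el}\ge0$, we may use a small multiple of its lower bounds. With the inequalities of Poincaré and Korn this gives, for $c$ with bounded mean,
$$\|c\|_{H^1}^2+\|\nabla z\|_2^2+\int_\Omega\big(\Phi(z)|e|^2+\vartheta_k|e|^p\big)\le C(\mathcal G_k+C).\tag{3.2}$$

**Approximate solutions.** Let $\tau=T/k$ and $t_j=j\tau$. Let $\mathcal P_k$ be the space of $T\Sigma$-valued polynomials of degree at most $k$. Choose $\Sigma$-valued polynomials $c^0_k$ of degree at most $k$ with $c_k^0\to c^0$ in $H^1$. Starting from $(c_k^0,z^0)$, we pass from $(c^j,z^j)$ to $(c^{j+1},z^{j+1})$ in three steps.

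*Balance of forces.* Let $v^j$ minimize $\mathcal G_k(t_j,\cdot,c^j,z^j)$ over $W^{1,p}_D$, and let $\mathcal G^j$ be the minimum. Put $u^j=v^j+b(t_j)$ and $e^j=e(u^j)$. Then
$$\int_\Omega W^k_{,e}(e^j,c^j,z^j):e(\zeta)=\int_\Omega f(t_j)\cdot\zeta\quad\text{for all }\zeta\in W^{1,p}_D\text{ with }\sqrt{\Phi(z^j)}\,e(\zeta)\in L^2.\tag{3.3}$$

*Diffusion.* On $[t_j,t_{j+1}]$ solve the equations of Definition 2.2(ii), with $(e^j,z^j)$ frozen and test functions in $\mathcal P_k$. The unknowns are $\hat c_k\in c^j+\mathcal P_k$ and $w_k\in\mathcal P_k$, with $\hat c_k(t_j)=c^j$. This is an ordinary differential equation with continuous right-hand side. It conserves the mean and decreases $\mathcal G_k(t_j,v^j,\cdot,z^j)$ at the rate $\int\mathbb M\nabla w_k:\nabla w_k$. By Peano's theorem and (3.2) it has a solution on the whole interval. Put $c^{j+1}=\hat c_k(t_{j+1})$.

*Damage.* Let $\tilde G^j=(W_1-W_2)(e^j,c^{j+1})$ and $G^j=\min\{\tilde G^j,\Lambda_j\}$, where $\Lambda_j\ge k$ is so large that $\int\Phi(z^j)(\tilde G^j-G^j)\le\tau$. Introduce the difference quotient $Q(s,s')=\int_0^1\Phi'(s+\theta(s'-s))\,d\theta$. Let $z^{j+1}$ minimize
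$$\int_\Omega\Big(\tfrac12|\nabla z|^2+G^j\!\int_0^{z}Q(s,z^j)\,ds-\alpha z+\frac\beta{2\tau}|z-z^j|^2\Big)\qquad\text{over }0\le z\le z^j,$$
and put $Q^j=Q(z^{j+1},z^j)$.

We write $\hat z_k$ for the piecewise affine interpolant. The symbols $u_k,e_k,c_k,z_k,b_k,f_k$ denote the step functions that take the values at $t_j$ on $[t_j,t_{j+1})$. Finally, set
$$\sigma_k=W^k_{,e}(e_k,c_k,z_k),\qquad\xi_k=\varrho(z_k)e_k,$$
$$X_j=\int_\Omega(\Phi(z^j)-\Phi(z^{j+1}))\tilde G^j,\qquad Y_j=\tfrac12\|\nabla z^{j+1}\|_2^2-\tfrac12\|\nabla z^j\|_2^2 .$$

**Lemma 3.1.** *On $(t_j,t_{j+1})$, for all $\zeta\in H^1_+\cap L^\infty$,*
$$\int_\Omega\nabla z^{j+1}\cdot\nabla\zeta+\big(\chi_{\{z^{j+1}>0\}}Q^jG^j-\alpha+\beta\partial_t\hat z_k\big)\zeta\le0.\tag{3.4}$$
*Moreover, with $\Pi_k(t)=\partial_t\mathcal G_k(t,v^j,c^{j+1},z^{j+1})$,*
$$X_j-Y_j\ge\tau\int_\Omega\big(\alpha|\partial_t\hat z_k|+\beta|\partial_t\hat z_k|^2\big),\tag{3.5}$$
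$$\mathcal G^{j+1}+\int_{t_j}^{t_{j+1}}\!\!\int_\Omega\mathbb M\nabla w_k:\nabla w_k+X_j-Y_j\le\mathcal G^j+\int_{t_j}^{t_{j+1}}\Pi_k.\tag{3.6}$$

**Proof.** Write $z=z^{j+1}$. For all $y\in H^1$ with $0\le y\le z^j$, minimality gives
$$\int_\Omega\nabla z\cdot\nabla(y-z)+(Q^jG^j-\alpha+\beta\partial_t\hat z_k)(y-z)\ge0 .$$
The choice $y=z^j$ yields (3.5), because $Q^j(z^j-z)=\Phi(z^j)-\Phi(z)$ and $G^j\le\tilde G^j$.

Next take $y=z-\min\{z,s\zeta\}$, discard the term $\int_{\{z\le s\zeta\}}|\nabla z|^2$, divide by $s$ and let $s\to0$. This gives (3.4) with the whole bracket multiplied by $\chi_{\{z>0\}}$. Since $-\alpha+\beta\partial_t\hat z_k\le0$, (3.4) follows.

The damage step changes $\mathcal G_k$ by $Y_j-X_j$, and $v^j$ is a competitor at time $t_{j+1}$. This proves (3.6). ∎

**Lemma 3.2 (A priori estimates).** *Uniformly in $k$ and $t$,*
$$\|\hat c_k\|_{H^1}+\|\hat z_k\|_{H^1}+\int_\Omega\big(\Phi(z_k)|e_k|^2+\vartheta_k|e_k|^p\big)\le C,$$
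$$\|\partial_t\hat z_k\|_{L^2(\Omega_T)}+\|w_k\|_{L^2(0,T;H^1)}+\sum_jX_j\le C.$$
*Along a subsequence, $\hat c_k,c_k\to c$ and $\hat z_k,z_k\to z$ in $L^2(\Omega)$ uniformly in $t$, and weakly in $H^1$ for each $t$. Also $\partial_t\hat z_k\rightharpoonup\partial_tz$, $w_k\rightharpoonup w$, and the step function with values $X_j$ tends to zero for a.e. $t$.*

**Proof.** Comparison with a fixed $v$ shows $\limsup_k\mathcal G^0\le\mathcal E^0$. The diffusion and damage steps do not increase $\mathcal G_k$, so (3.1) and (3.2) give
$$|\Pi_k|\le C\big(\|\partial_tb\|_{W^{1,\infty}}+\|\partial_tf\|_{p'}\big)(\mathcal G^j+C).$$
The discrete Gronwall lemma, applied to (3.5) and (3.6), bounds the energy and the dissipation. It also bounds $\sum X_j$, since $\sum Y_j$ telescopes. Constant test functions bound the mean of $w_k$.

Testing the diffusion equation with $\hat c_k(t)-\hat c_k(s)$ gives $\|\hat c_k(t)-\hat c_k(s)\|_2^2\le C|t-s|^{1/2}$. The convergences follow from the Arzelà–Ascoli theorem and from $\tau\sum X_j\to0$. ∎

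In particular, $\xi_k$ is bounded in $L^\infty(0,T;L^p)$ and $\sigma_k$ in $L^\infty(0,T;L^2)$, and
$$\int_{\{|e_k(t)|>\lambda\}}\varrho(z_k)\le C\lambda^{-p}\qquad(\lambda\ge1).\tag{3.7}$$
At a fixed time, Korn's inequality and the Hahn–Banach theorem provide symmetric fields $F_k\to F$ in $L^{p'}$ with $\int f_k\cdot\zeta=\int F_k:e(\zeta)$ on $W^{1,p}_D$. In case (C) we take $F_k=0$.

The next proof combines the blow-up method of [FM92] with Lipschitz truncation, as used for monotone systems in [DM98]. We need three known results on the unit ball $B$.

- **(R1)** [CCS22] For $u\in GSBD^2(B)$ with jump set $J_u$ there are $v\in H^1(B)$ and $\omega\subset B$ such that $v=u$ outside $\omega$, $|\omega|\le C\mathcal H^{n-1}(J_u)^{n/(n-1)}$ and $\|e(v)\|_2\le C\|e(u)\|_2$.
- **(R2)** [FMP98, Lemma 1.2] A bounded sequence in $W^{1,q}(B)$, $1<q<\infty$, has a subsequence that coincides, outside sets of vanishing measure, with a sequence $\psi_j$ for which $|\nabla\psi_j|^q$ is equi-integrable.
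- **(R3)** [FJM02, Proposition A.1] For $\psi\in W^{1,q}(B)$ and $\lambda>0$ there is a $C\lambda$-Lipschitz map $\psi^\lambda$ with $\|\nabla\psi-\nabla\psi^\lambda\|_q^q\le C\int_{\{|\nabla\psi|>\lambda\}}|\nabla\psi|^q$.

**Lemma 3.3 (Compactness at fixed time).** *For every $t$, the sequence $\xi_k(t)$ is precompact in $L^1(\Omega)$.*

**Proof.** We omit $t$. Pass to a subsequence with $\xi_k\rightharpoonup\xi$ and $|\xi_k-\xi|\rightharpoonup d$ in $L^p$, and such that $\Phi(z_k)|e_k|^2+\vartheta_k|e_k|^p+|\nabla z_k|^2$ converges weakly* to a measure. We must show $d=0$. On $\{\varrho(z)=0\}$ this follows from Hölder's inequality.

Let $x_0\in\{\varrho(z)>0\}$ be a Lebesgue point of $\xi,d,z,c,F$ at which the limit measure has finite density. Put $a=z(x_0)$. Choose $r_j\to0$ and then $k_j\to\infty$ sufficiently fast. Define on $B$
$$\tilde u_j(y)=r_j^{-1}u_{k_j}(x_0+r_jy),\qquad\tilde z_j(y)=z_{k_j}(x_0+r_jy),$$
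and rescale $c,F,\xi,\sigma$ in the same way as $z$. Then the rescaled elastic energies are bounded, and
$$\tilde z_j\to a\text{ in }H^1,\qquad(\tilde c_j,\tilde F_j)\to(c,F)(x_0)\text{ in }L^1,$$
$$\tilde\xi_j\rightharpoonup\xi(x_0)\text{ in }L^p,\qquad\langle|\tilde\xi_j-\xi(x_0)|\rangle_B\to d(x_0).$$

We claim that there is a bounded sequence $v_j$ in $W^{1,q}(B)$ with $e(v_j)-e(\tilde u_j)\to0$ in measure, where $q=p$ if $\Phi(a)=0$ and $q=2$ otherwise. If $\Phi(a)=0$, we are in case (P) and Korn's inequality suffices. Otherwise pick $\delta<a$ with $\Phi(\delta)>0$. By the coarea formula there are $\delta_j\in(\delta,(\delta+a)/2)$ for which the perimeter of $\{\tilde z_j>\delta_j\}$ in $B$ tends to zero. Apply (R1) to $\tilde u_j\chi_{\{\tilde z_j>\delta_j\}}$ and subtract rigid motions. This proves the claim, and we may assume $v_j\rightharpoonup v$.

The map $\mathcal A=W^{\rm el}_{,e}(\cdot,c(x_0),a)$ is continuous and strictly monotone, with growth of order $q-1$. By (3.3),
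$$\operatorname{div}\big(\mathcal A(e(v_j))+h_j\big)=0,\qquad h_j=\tilde\sigma_j-\mathcal A(e(v_j))-\tilde F_j+F(x_0).$$
Here $h_j\to0$ in $L^1$, because $\tilde\sigma_j-\mathcal A(e(v_j))$ is bounded in $L^2$ and tends to zero in measure.

Apply (R2) to $v_j-v$, and then (R3) at levels $\lambda_j\to\infty$ with $\lambda_j\|h_j\|_1\to0$. After adjusting constants we obtain $C\lambda_j$-Lipschitz maps $\psi_j\rightharpoonup0$ in $W^{1,q}$, with $|\nabla\psi_j|^q$ equi-integrable and $\nabla\psi_j-\nabla(v_j-v)\to0$ in measure. Testing with $\varphi\psi_j$, where $0\le\varphi\in C_c^\infty(B)$, gives
$$\int_B\varphi\,\big(\mathcal A(e(v_j))-\mathcal A(e(v))\big):e(\psi_j)\to0 .$$
The integrands are equi-integrable. Up to an error that vanishes in measure, they equal the nonnegative functions $\varphi\,(\mathcal A(e(v_j))-\mathcal A(e(v))):e(v_j-v)$. Hence these functions tend to zero in measure, and strict monotonicity gives $e(v_j)\to e(v)$ in measure. Thus $\tilde\xi_j$ converges strongly in $L^1$, and $d(x_0)=0$. ∎

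For a Lipschitz domain $U$ and $h\ge0$, let $Ih(x)=\int_Uh(y)|x-y|^{1-n}dy$. Polar coordinates about $x\in\overline U$ give
$$\int_{\{y:\,(x,y]\subset U\}}\int_{[x,y]}h\,d\mathcal H^1\,dy\le C(\operatorname{diam}U)^n\,Ih(x).\tag{3.8}$$
For $q>1$, the operator $I$ maps $L^q(U)$ boundedly into $L^1(U)$ and into $L^1(\partial U)$, since the kernel integrated over $\partial U$ is at most logarithmic. By smooth approximation, Sobolev functions therefore obey the fundamental theorem of calculus on almost every such segment. This includes segments that start on $\partial U$.

The following lemma is a pointwise variant of the slicing argument of Chambolle, Conti and Francfort [CCF16].

**Lemma 3.4 (Pointwise Korn–Poincaré inequality).** *Let $U$ have diameter at most $2Lr$ and be star-shaped with respect to every point of a ball $B\subset U$ of radius $r$. For $\delta>0$ there are $\epsilon,\kappa_0,C>0$, depending only on $n,L,\delta$, with the following property. Suppose*
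$$z\in H^1(U),\qquad\langle z\rangle_B\ge4\delta,\qquad r^{2-n}\int_U|\nabla z|^2\le\kappa_0 .$$
*Let $v\in W^{1,p}(U;\mathbb R^n)$ and $h=|e(v)|\chi_{\{z>\delta\}}$. Then there is a rigid motion $R$ with*
$$|v-R|\le C\big(Ih+\langle Ih\rangle_B\big)\qquad\text{on }\{I|\nabla z|\le\epsilon\},$$
*a.e. in $U$ and $\mathcal H^{n-1}$-a.e. on $\partial U$.*

**Proof.** Fix a small $\eta=\eta(n)>0$, and call $x$ *good* if $I|\nabla z|(x)\le\epsilon$. Choose $\epsilon$ small and then $\kappa_0$ small. By Poincaré's inequality and $\langle I|\nabla z|\rangle_B\le C\sqrt{\kappa_0}$, all but a fraction $\eta$ of the points of $B$ are good and satisfy $z\ge2\delta$.

By (3.8), almost every good $x$ has a set $S_x\subset B$ with $|B\setminus S_x|\le2\eta|B|$ such that, for $y\in S_x$,
$$z(y)\ge2\delta,\qquad\int_{[x,y]}|\nabla z|<\delta,\qquad\int_{[x,y]}h\le C\,Ih(x).$$
Then $z>\delta$ on $[x,y]$, and therefore
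$$|(v(y)-v(x))\cdot(y-x)|\le Cr\,Ih(x)\qquad(y\in S_x).\tag{3.9}$$
This inequality is unchanged if a rigid motion is subtracted from $v$.

Put $H=\langle Ih\rangle_B$. Since $\eta$ is small, there are good points $x_0,\dots,x_n\in B$ that span a simplex of volume at least $\gamma r^n$ and satisfy $Ih(x_i)\le CH$ and $x_j\in S_{x_i}$ for $i<j$. By (3.9), the affine interpolant of $v$ at these points has strain at most $CH/r$. So there is a rigid motion $R$ with $|(v-R)(x_i)|\le CH$ for all $i$.

For $y\in S=\bigcap_iS_{x_i}$, (3.9) gives $|(v-R)(y)\cdot(y-x_i)|\le CrH$ for all $i$. Hence $|v-R|\le CH$ on $S$.

For any good $x$, the set $S\cap S_x$ fills half of $B$, so it contains the vertices of a simplex of volume $\gamma r^n$. Applying (3.9) to $x$ and these vertices gives $|(v-R)(x)|\le C(Ih(x)+H)$. ∎

**Lemma 3.5 (No concentration of energy).** *Under assumption (I),*
$$\lim_{\lambda\to\infty}\limsup_{k\to\infty}\int_{\Omega_T\cap\{|e_k|>\lambda\}}\Phi(z_k)|e_k|^2=0 .$$

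**Proof.** Suppose not. By Lemma 3.2, Chebyshev's inequality and Fatou's lemma, there are a time $t>0$, a subsequence and $\lambda_k\to\infty$ with the following properties at time $t$:

- $\|\partial_t\hat z_k\|_2$ is bounded on the time step containing $t$ and on the preceding step;
- $X_j\to0$ for the step containing $t$;
- $\Phi(z_k)|e_k|^2\chi_{\{|e_k|>\lambda_k\}}\,dx$ converges weakly* to a measure $\mu\ne0$ on $\overline\Omega$.

We fix this $t$ and omit it. We may assume that $|\nabla z_k|^2dx$ converges weakly* to a measure $\theta$. By Lemma 3.3 we may also assume $e_k\to e$ a.e. on $\{\varrho(z)>0\}$, and we set $e=0$ elsewhere. Then $\sigma_k\to\sigma=W^{\rm el}_{,e}(e,c,z)$ in measure.

*Step 1: little energy is stored where $z_k$ is small.* Let $\omega(\delta)=\sup_{(0,\delta]}\Phi/\Phi'$. On $\{z^j\le\delta\}$ we have $\Phi(z^{j+1})\le\omega(\delta)\chi_{\{z^{j+1}>0\}}Q^j$. Use (3.4) with $\zeta=1$, as in [HK15b, BHKS15], to obtain
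$$\int_{\{z^j\le\delta\}}\Phi(z^j)\tilde G^j\le\tau+X_j+C\omega(\delta).$$
Since $p<2$, we have $\tilde G^j\ge\gamma|e^j|^2-C(1+|c^{j+1}|^2)$. Hence
$$\lim_{\delta\to0}\limsup_k\int_{\{z_k\le\delta\}}\Phi(z_k)|e_k|^2=0.\tag{3.10}$$

*Step 2: consequences of subharmonicity.* By (3.4) on the preceding step,
$$\int_\Omega\nabla z_k\cdot\nabla\zeta\le\int_\Omega g_k\zeta\qquad(\zeta\in H^1_+\cap L^\infty),\qquad g_k\ge0,\quad\|g_k\|_2\le C.\tag{3.11}$$
Let $P_s$ be the Neumann heat semigroup of $\Omega$. Its kernel $K_s$ is continuous on $\overline\Omega\times\overline\Omega$, and for $s\le1$ it satisfies [BH91, GS11]
$$\gamma s^{-n/2}\exp(-C|x-y|^2/s)\le K_s(x,y)\le Cs^{-n/2}\exp(-\gamma|x-y|^2/s).$$
As $n\le3$, we have $\|P_sg_k\|_\infty\le Cs^{-3/4}$. Testing (3.11) with $K_s(x,\cdot)$ shows that $s\mapsto P_sz_k+C_0s^{1/4}$ is nondecreasing for a suitable $C_0$. In particular it is at least $z_k$ almost everywhere.

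For fixed $s$, these functions converge uniformly to the continuous function $Z_s=P_sz+C_0s^{1/4}$. As $s\downarrow0$, $Z_s$ decreases to an upper semicontinuous function $z^*$ with $z^*\ge z$ a.e. On the relatively open set $\{Z_s<\delta\}$ we have $z_k\le2\delta$ for large $k$. Letting $s\to0$ and then $\delta\to0$, (3.10) gives
$$\mu(\{z^*=0\})=0.$$

Let $x_0\in\overline\Omega$ and $a=z^*(x_0)$. Upper semicontinuity gives $P_s(z-a)^+(x_0)\to0$, and $P_s(z-a)(x_0)\to0$ by definition. The lower kernel bound then yields
$$\langle|z-a|\rangle_{\Omega\cap B_r(x_0)}\to0\qquad(r\to0).\tag{3.12}$$
Testing (3.11) with $z_kK_s(x_0,\cdot)$ gives, at $x_0$,
$$P_s|\nabla z_k|^2\le\tfrac12\partial_sP_s(z_k^2)+P_sg_k.$$
Integration in $s$ and Fatou's lemma show that $\int_0^1\!\int K_s(x_0,y)\,d\theta(y)\,ds<\infty$.

From now on, balls $B_r$ are centered at $x_0$, and integrals are restricted to $\Omega$. There is $L=L(\Omega)\ge2$ such that, for small $r$, some $U$ as in Lemma 3.4 satisfies $\Omega\cap B_{2r}\subset U\subset\Omega\cap B_{Lr}$. At a boundary point one takes the part of a tall cylinder above the Lipschitz graph. The lower kernel bound now gives
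$$\sum_j\kappa(L^{-j})<\infty,\qquad\text{where }\kappa(r)=r+r^{2-n}\theta(\overline B_{Lr}).\tag{3.13}$$

*Step 3: choice of a point.* For $\mu$-a.e. $x_0$ we have $a>0$; put $\delta=a/5$. For a constant symmetric matrix $A$, let $E=e(b)+A$ and
$$\begin{aligned}
\mathcal R(r)={}&\int_{B_{Lr}}\big(|W^{\rm el}(e,c,z)-W^{\rm el}(E,c,z)|+|F||e-E|\big)\\
&+\|\sigma-F\|_{L^2(B_{Lr})}\|(e-E)\chi_{\{z\ge\delta\}}\|_{L^2(B_{Lr})}.
\end{aligned}$$
We claim that for $\mu$-a.e. $x_0$ there is an $A$, equal to zero if $x_0\in\partial\Omega$, such that
$$\mathcal R(r)=o(\mu(B_{Lr})),\qquad\liminf_{r\to0}r^{-n}\mu(B_r)>0.\tag{3.14}$$
For the singular part of $\mu$, take $A=0$. Then $\mathcal R(r)\le C(\delta)\int_{B_{Lr}}m$ for a fixed $m\in L^1$, and (3.14) follows from Besicovitch's differentiation theorem. For the absolutely continuous part, take a Lebesgue point of all the functions involved at which $\mu$ has positive density, and let $A=(e-e(b))(x_0)$. Then $\mathcal R(r)=o(r^n)$.

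We fix such a point $x_0$. Constants may now depend on it.

*Step 4: a local estimate.* We show that for small $r=L^{-j}$ and some $M$,
$$\mu(B_r)\le C\mathcal R(r)+Cr^{-M}\exp(-\gamma/\kappa(r)).\tag{3.15}$$
Put
$$E_k=e(b_k)+A,\qquad h_k=|e_k-E_k|\chi_{\{z_k>\delta\}},\qquad V_k=I|\nabla z_k|.$$
By (3.12) and (3.13), Lemma 3.4 applies for large $k$. It gives rigid motions $R_k$ such that $y_k=u_k-b_k-Ax-R_k$ satisfies
$$|y_k|\le C(Ih_k+H_k)\quad\text{on }\{V_k\le\epsilon\}.\tag{3.16}$$
Here $H_k=\langle Ih_k\rangle_B$. If $x_0\in\overline D$, we add to $H_k$ the mean of $Ih_k$ over $D\cap B_r$.

If $x_0\in\overline D$, we may take $R_k=0$. Indeed,
$$\int_{\partial\Omega\cap B_r}Ih\,d\mathcal H^{n-1}\le Cr^{n/2}\|h\|_{L^2(U)},$$
so $V_k$ has mean at most $C\sqrt{\kappa(r)}$ on $D\cap B_r$. By (3.16), $|R_k|\le CH_k$ on a subset of $D\cap B_r$ of measure at least $\gamma r^{n-1}$. On the other hand, a nonzero skew matrix has a double largest singular value. So for small $\eta$ and $R_k\neq0$, the part of $B_r$ where $|R_k|\le\eta\sup_U|R_k|$ lies within distance $C\eta r$ of an affine subspace of codimension two. It therefore meets $\partial\Omega$ in measure at most $C\eta r^{n-1}$. Hence $\sup_U|R_k|\le CH_k$, as required. If $x_0\notin\overline D$, we take $r$ so small that $B_{2r}$ misses $D$.

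We next select spheres, following an idea used in [BC16]. Boundedness of the Riesz transforms gives $\int_{B_{2r}}(V_k^2+r^2|\nabla V_k|^2)\le Cr^n\kappa(r)$, where the integral is over the whole ball. So there is a set $J_k\subset(r,2r)$ of measure $r/2$ such that, for $\rho\in J_k$,
$$\int_{\partial B_\rho}(V_k^2+r^2|\nabla V_k|^2)\le Cr^{n-1}\kappa(r).$$
Let $\mathcal B_k=\{x\in\Omega:|x-x_0|\in J_k,\ V_k(x)>\epsilon\}$. If $n=2$, this is a null set for small $r$, because $H^1$ embeds into $L^\infty$ on a circle.

If $n=3$, Trudinger's inequality on the two-dimensional sphere gives
$$\mathcal H^2(\partial B_\rho\cap\{V_k>\epsilon\})\le Cr^2\exp(-\gamma/\kappa(r)).$$
In this case (P) holds, so $u_k-b_k$ extends to a bounded sequence in $W^{1,p}(\mathbb R^3)$. We choose $J_k$ so that also $\|u_k-b_k\|^p_{W^{1,p}(\partial B_\rho)}\le C/r$. Averaging (3.16) over $B\cap\{V_k\le\epsilon\}$ bounds $R_k$ by a negative power of $r$. By Sobolev's inequality on the sphere, $y_k$ is thus bounded in $L^{2p/(2-p)}(\partial B_\rho\cap\Omega)$ by a negative power of $r$. Since $p>1$, this exponent exceeds $2$, and Hölder's inequality gives
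$$\|y_k\|_{L^2(\mathcal B_k)}\le Cr^{1-M}\exp(-\gamma/\kappa(r)).\tag{3.17}$$

Let $\varphi_k$ be the radial Lipschitz function that equals $1$ on $B_r$, vanishes outside $B_{2r}$, and has slope $-\frac2r\chi_{J_k}$. By (3.16) and (3.17), $\varphi_ky_k$ is admissible in (3.3). Convexity of $W^k$ gives
$$\int\varphi_k\big(W^k(e_k,c_k,z_k)-W^k(E_k,c_k,z_k)\big)\le\int_U|F_k||e_k-E_k|+\int_U|\sigma_k-F_k||y_k||\nabla\varphi_k| .$$

Consider the difference on the left. By (A3) and (3.7), its positive part contributes at least $\gamma\mu(B_r)$ in the limit. Its negative part is equi-integrable and converges in measure, so it contributes at most $\mathcal R(r)$ in absolute value. The first term on the right has upper limit at most $\mathcal R(r)$.

In the last term, (3.17) handles the set $\mathcal B_k$. Outside $\mathcal B_k$ we use (3.16). Along a subsequence, $h_k\rightharpoonup h\le|e-E|\chi_{\{z\ge\delta\}}$ in $L^2(U)$. Since $I$ is compact, $Ih_k+H_k$ converges strongly in $L^2(U)$, to a function of norm at most $Cr\|h\|_{L^2(U)}$. Also $|\sigma_k-F_k|\rightharpoonup|\sigma-F|$ in $L^2$. So this part contributes at most $C\mathcal R(r)$, and (3.15) is proved.

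*Step 5: iteration.* Put $r_j=L^{-j}$, $\mu_j=\mu(B_{r_j})$ and $\kappa_j=\kappa(r_j)$. By (3.13), $J^{-1}\sum_{j\le J}j\kappa_j\to0$. Hence, for any $\eta>0$, the indices with $j\kappa_j\le\eta$ have density one. For $\eta$ small, the last term of (3.15) is at most $Cr_j^{n+1}$ at these indices.

By (3.14) and (3.15), $\mu_j\le L^{-4n}\mu_{j-1}$ on a set of indices of density one. Since $\mu_j\le\mu_{j-1}$ always, we get $\mu_J\le CL^{-2nJ}$. This contradicts the lower bound in (3.14). ∎

**Lemma 3.6 (Convergence of the strains).** *Assume (H) or (I). If $c_k'$ and $c_k''$ are $\Sigma$-valued and bounded in $L^\infty(0,T;H^1)$, then*
$$\lim_{\lambda\to\infty}\limsup_k\int_{\Omega_T\cap\{|e_k|>\lambda\}}\Big(|W^{\rm el}(e_k,c'_k,z_k)-W^{\rm el}(e_k,c_k'',z_k)|+|W^{\rm el}_{,c}(e_k,c'_k,z_k)|\Big)=0.\tag{3.18}$$
*Moreover, $\xi_k$ is precompact in $L^1(\Omega_T)$.*

**Proof.** Under (H), the integrand in (3.18) is at most
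$$\eta\big(\Phi(z_k)|e_k|^2+\vartheta_k|e_k|^p\big)+C_\eta\,\varrho(z_k)\big(1+|c_k'|^2+|c_k''|^2\big).$$
Under (I), one must add $C\Phi(z_k)|e_k|^2$. So (3.18) follows from Lemma 3.2, (3.7), Sobolev's embedding and, under (I), Lemma 3.5.

Extend $\xi_k$ by zero. By the Kolmogorov–Riesz theorem, it suffices to show that translating $\xi_k$ by vectors that tend to zero with $k$ changes it by $o(1)$ in $L^1$. For spatial translations this follows from Lemma 3.3 and dominated convergence. In time it suffices to consider shifts by $l$ steps, where $l\tau\to0$.

Let
$$\mathcal F_j(v)=\int_\Omega W^k(e(v+b(t_j)),c^j,z^j)-f(t_j)\cdot v,$$
and let $i=j+l$. Since $z^i\le z^j$ and $W_2\le W_1$, (3.1) gives $\mathcal F_i(v^j)\le\mathcal F_j(v^j)+d_j$, where
$$d_j=C\|b(t_i)-b(t_j)\|_{W^{1,\infty}}+C\|f(t_i)-f(t_j)\|_{p'}+\int_\Omega|W^{\rm el}(e^j,c^i,z^j)-W^{\rm el}(e^j,c^j,z^j)| .$$
We have $\tau\sum_jd_j\to0$. Indeed, (3.18) handles the set $\{|e^j|>\lambda\}$. On its complement the last integrand is equi-integrable and tends to zero in measure.

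Put
$$\mathcal D(e,e',c,z)=W^{\rm el}(e,c,z)+W^{\rm el}(e',c,z)-2W^{\rm el}\big(\tfrac{e+e'}2,c,z\big)\ge0.$$
Comparing the minimizer $v^i$ with $\frac12(v^i+v^j)$ gives
$$\int_\Omega\mathcal D\big(e(v^j+b(t_i)),e^i,c^i,z^i\big)\le\mathcal F_j(v^j)-\mathcal F_i(v^i)+d_j .$$
Multiply by $\tau$ and sum over $j$. The minima are bounded and telescope, so the right-hand side is at most $Cl\tau+o(1)$.

By strict convexity, $\mathcal D$ is bounded away from zero on each compact set on which $e\ne e'$ and $\varrho(z)>0$. With (3.7), it follows that $e^i-e^j\to0$ in measure on the subset $\{\varrho(z^i)\ge\eta\}$ of $\Omega_T$, for every $\eta>0$. In case (P) this finishes the proof. In case (C) we also use
$$\int_{\{\Phi(z^i)<\eta\}}\Phi(z^i)(|e^i|+|e^j|)\le C\sqrt\eta,\qquad\int_\Omega(\Phi(z^j)-\Phi(z^i))|e^j|\le C\|z^j-z^i\|_1^{1/2}\to0.\qquad∎$$

The last lemma recovers the displacement for complete damage. Normalizing by different rigid motions on different pieces is an idea from [CC23].

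**Lemma 3.7 (Displacement for complete damage).** *In case (C), fix a time at which $\xi_k\to\Phi(z)e$ in $L^1(\Omega)$. Then there is a displacement with strain $e$ and boundary value $b$.*

**Proof.** By interpolation, $\xi_k\to\Phi(z)e$ and $|z_k-z||\nabla(z_k-z)|\to0$ in $L^{3/2}$. Apply (3.8) and pass to a subsequence. On almost every segment $(x,y]\subset\Omega$, we then have $\xi_k\to\Phi(z)e$ in $L^1$ and $z_k\to z$ uniformly. So for almost every intact pair,
$$\ell_k(x,y):=(u_k(y)-u_k(x))\cdot(y-x)$$
converges to the right-hand side of (2.1). Let $\mathcal Q$ be the set of these pairs.

Call a set *coherent* if $u_k-R_k$ converges pointwise on it for some rigid motions $R_k$. We claim that every $S\subset\{\Phi(z)>0\}$ of positive measure contains a coherent set of positive measure.

Take a density point of $S$ that is a Lebesgue point of $z$ and $|\nabla z|$, with $\Phi(z)>0$ there. By (3.8), the proportion of intact pairs in small balls around it tends to one. By Fubini's theorem there are affinely independent points $x_0,\dots,x_n$ and a set $S'\subset S$ of positive measure such that all pairs $(x_i,x_j)$ with $i<j$, and all pairs $(x_i,y)$ with $y\in S'$, lie in $\mathcal Q$. The strains of the affine interpolants of $u_k$ at the $x_i$ converge. Hence $(u_k-R_k)(x_i)$ converges for suitable rigid motions $R_k$. Then $(u_k-R_k)(y)\cdot(y-x_i)$ converges for all $i$ and all $y\in S'$, so $S'$ is coherent.

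By exhaustion, $\{\Phi(z)>0\}$ is, up to a null set, a countable disjoint union of coherent sets $S_i$, $i\ge1$, with motions $R_k^i$. Add $S_0=D$ with $R_k^0=0$. Along a diagonal subsequence, each difference $R^j_k-R^i_k$ either converges, or diverges and after normalization converges to a nonzero rigid motion.

The first alternative is an equivalence relation on the indices. Use one sequence of motions for each class, namely zero for the class of $0$. Define $u=\lim(u_k-R_k^i)$ on $S_i$, and $u=0$ elsewhere. Then $u=b$ on $D$. For $x\in S_i$ and $y\in S_j$,
$$\ell_k(x,y)=\big((u_k-R^j_k)(y)-(u_k-R^i_k)(x)\big)\cdot(y-x)+(R^j_k-R^i_k)(x)\cdot(y-x).$$
If $(x,y)\in\mathcal Q$ and $i,j$ are equivalent, this gives (2.1). If they are not equivalent, it gives $R(x)\cdot(y-x)=0$ for a fixed nonzero rigid motion $R$. Such pairs form a null set, because the zero set of $R$ has codimension at least two. ∎

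**Proof of Theorem 2.3.** By Lemma 3.6 we may assume that $\xi_k\to\xi$ a.e. in $\Omega_T$, and in $L^1(\Omega)$ for a.e. $t$. We may also assume that the interpolants of $c$ and $z$ converge almost everywhere. Put $e=\xi/\varrho(z)$ where $\varrho(z)>0$, and $e=0$ elsewhere. Then $e_k\to e$ a.e. on $\{\varrho(z)>0\}$. We verify the items of Definition 2.2.

(i) The bounds follow from Lemma 3.2 and Fatou's lemma, and the regularity of $\partial_tc$ follows from (ii) below. In case (P), Korn's inequality gives $u_k\rightharpoonup u$ weakly* in $L^\infty(0,T;W^{1,p})$, with $e(u)=e$. In case (C), we apply Lemma 3.7 for a.e. $t$.

(ii) By (3.18) and Vitali's theorem, $W^{\rm el}_{,c}(e_k,\hat c_k,z_k)\to W^{\rm el}_{,c}(e,c,z)$ in $L^1(\Omega_T)$. By (A2), also $W^{\rm ch}_{,c}(\hat c_k)\to W^{\rm ch}_{,c}(c)$ in $L^1(\Omega_T)$. So both equations hold for $T\Sigma$-valued polynomials. Every $\zeta\in H^1\cap L^\infty$ is a limit of uniformly bounded polynomials, in $H^1$ and almost everywhere. For test functions orthogonal to $T\Sigma$ all terms vanish.

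(iii) The stresses $\sigma_k$ are bounded in $L^\infty(0,T;L^2)$ and converge in measure to $\sigma$. On $\{\varrho(z)=0\}$ this follows from Hölder's inequality. Hence they converge weakly*, and we can pass to the limit in (3.3).

(iv) At points with $z>0$ and $\Phi(z)=0$ we have $\Phi'(z)=0$. At points with $\Phi(z)>0$ the strains converge. Since $\Lambda_j\ge k$, it follows that
$$\liminf_k\chi_{\{z^{j+1}>0\}}Q^jG^j\ge\chi_{\{z>0\}}\Phi'(z)(W_1-W_2)(e,c)\qquad\text{a.e. in }\Omega_T.$$
Multiply (3.4) by a nonnegative function of time, integrate, and apply Fatou's lemma. This gives (iv) for a countable dense set of smooth $\zeta\ge0$, and approximation gives it for all $\zeta$.

(v) Insert (3.5) into (3.6) and sum up to the last node before $t$. For a.e. $t$, the left-hand side is lower semicontinuous by Fatou's lemma and weak convergence. On the right, $\limsup_k\mathcal G^0\le\mathcal E^0$. The stress that occurs in $\Pi_k$ is $W^k_{,e}(e^j+e(b(t)-b(t_j)),c^{j+1},z^{j+1})$. It converges weakly* to $\sigma$ by the argument in (iii). Therefore
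$$\int_0^t\Pi_k\to\int_{\Omega_t}\big(\sigma:e(\partial_tb)-\partial_tf\cdot u-f\cdot\partial_tb\big),$$
and the energy inequality follows. ∎
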